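\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}{|\kern-.1em|\kern-.1em|}
\newcommand{\qed}{\hfill$\square$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\centerline{\Large\bf Short proofs of energy concentration and of the}
\smallskip
\centerline{\Large\bf Sommerfeld condition for a variable index at infinity}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip
For a Helmholtz equation whose index $n$ has a limit $n_\infty(x/|x|)$ that depends on the direction, Perthame and Vega proved that the energy concentrates along the critical directions of $n_\infty$, and that an explicit Sommerfeld condition holds. We give short and self-contained proofs of both theorems. The first follows by commuting the equation with a rotation, and no derivative of $n$ is needed. The second was deduced until now from Saito's radiation theorem and from Barles' solution of the eikonal equation. We obtain it from a cutoff in the radial frequency. No phase is constructed, and the high frequency assumption disappears.

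\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{H}
i\e u+\Delta u+n(x)u=-f(x),\qquad x\in\R^d,\quad d\ge2,
\end{equation}
in a medium where $n$ may tend to different values $n_\infty(\omega)$ along different rays $\omega=x/|x|$. Perthame and Vega \cite{PV2} discovered two estimates which survive in the limit $\e\to0^+$:
\[
\int_{|x|\ge R}|\nabla_\omega n_\infty|^2\,\frac{|u|^2}{|x|}\,dx<\infty,
\qquad
\int_{\R^d}\big|\nabla u-in_\infty^{1/2}u\,\omega\big|^2\,\frac{dx}{1+|x|}<\infty .
\]
The first one, their main result, says that energy escapes only along the critical directions of $n_\infty$. The second is a radiation condition in which no phase appears. Our purpose is to prove both in a simpler way.

We keep the notation of \cite{PV2}. Thus $r=|x|$, $\p_r=\omega\cdot\nabla$, $\nabla_\tau=\nabla-\omega\,\p_r$ and $\nabla_\omega=r\nabla_\tau$. We write $B_R=\{r\le R\}$ and $C(j)=\{2^j\le r\le2^{j+1}\}$. Given $R_0\ge0$, let $2^J\le R_0<2^{J+1}$, with $J=-\infty$ if $R_0=0$, and set
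\[
\tn u\tn_{R_0}^2=\sup_{R>R_0}\frac1R\int_{B_R}|u|^2,\qquad
M^2=\tn\nabla u\tn_{R_0}^2+\tn n^{1/2}u\tn_{R_0}^2+\int_{r\ge R_0}\frac{|\nabla_\tau u|^2}{r},
\]
\[
N_{R_0}(f)=\sum_{j>J}\Big[2^{j+1}\int_{C(j)}|f|^2\Big]^{1/2}+\Big[R_0\int_{B_{R_0}}|f|^2\Big]^{1/2}.
\]
For the energy estimate the assumptions are
\begin{equation}\label{A0}
n_\infty\in C^3(S^{d-1}),\qquad n_\infty\ge n_0>0,\qquad n>0,\qquad
|n-n_\infty|\le n_\infty\,\frac{\Gamma}{r}.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{A0}, and let $u\in H^1(\R^d)$ solve \eqref{H} with $\e>0$. Then, for $R\ge\max(2,4R_0,4\Gamma)$,
\begin{equation}\label{conc}
\int_{r\ge R}|\nabla_\omega n_\infty|^2\,\frac{|u|^2}{r}\,dx\le C\Big[N_{R_0}\Big(\frac f{n^{1/2}}\Big)M+M^2\Big],
\end{equation}
where $C$ depends only on $d$, $n_0$, $\Gamma$ and $\|n_\infty\|_{C^3}$.
\end{theorem}

This contains Theorem 1.2 of \cite{PV2}. There the first term on the right carries an extra factor $\e+\|n\|_\infty\ge n_0$, and one assumes in addition
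\begin{equation}\label{A1}
\beta:=2\sum_{j\in\mathbb Z}\ \sup_{C(j)}\frac{(r\p_rn)_-}{n}<1 .
\end{equation}
For the radiation condition we do use \eqref{A1}. We also suppose that $n\in C^2(\R^d\setminus\{0\})$ and that, for some $A\ge1$,
\begin{equation}\label{A2}
0<n\le A,\qquad r|\nabla n|+r^2|\p_r^2n|\le A,\qquad n\ge1/A\ \text{ for } r\ge1 .
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{A1} and \eqref{A2}. Let $a>1$, $L\ge1$ and
\[
E:=L\int_{\R^d}|f|^2(1+r/L)^a\,dx<\infty .
\]
Then \eqref{H} with $\e=0$ has a solution $u\in H^2_{\rm loc}$ such that $M<\infty$ and
\begin{equation}\label{som}
\int_{\R^d}\big|\nabla u-in^{1/2}u\,\omega\big|^2\,\frac{dx}{L+r}\le CE,
\end{equation}
where $C$ depends only on $d$, $a$ and $A$. It is the only solution for which this integral is finite, and it is the limit of the $H^2$ solutions of \eqref{H} as $\e\to0^+$.

If also $|n-n_\infty(\omega)|\le\Gamma(1+r/L)^{-\delta}$ for some $\Gamma,\delta>0$, then \eqref{som} holds with $n_\infty$ in place of $n$, and $C$ depends on $\Gamma$ and $\delta$ as well.
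\end{theorem}

The case $L=1$ contains Theorem 1.4 of \cite{PV2}. That theorem assumes \eqref{A1} and $n=\lambda+p$, where $|\p^\gamma p|\le cr^{-|\gamma|}$ for $|\gamma|\le2$ and $\lambda$ is large. Here $n$ need not be close to a constant. The parameter $L$ serves only to make the constant uniform as $\lambda\to\infty$. Indeed, if $L$ is the power of $2$ with $L^2\le\lambda<4L^2$, then $L^{-2}n(x/L)$ satisfies \eqref{A1} and \eqref{A2} with $A$ independent of large $\lambda$, and \eqref{som} for this index scales back to the estimate with $L=1$ for $n$.

We now describe the earlier proofs and what we take from them. The energy estimate is proved in \cite{PV2}, and by Zubeldia \cite{Z} with a magnetic field, by inserting a weight that behaves like $r\,n_\infty(\omega)$ into the Morawetz identity. One has to estimate the second and higher derivatives of this weight, to control a term in $\p_rn$ by \eqref{A1}, and to integrate by parts a term in $\nabla_\tau(n-n_\infty)$. Our argument amounts to keeping only the tangential part of that multiplier, so the mechanism is the one found in \cite{PV2}. Once written as a commutator with a rotation, however, it needs only Green's formula, and $n-n_\infty$ can be treated as a source. The importance of the critical directions was first observed by Herbst \cite{He}.

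For the radiation condition the saving is larger. The proofs known to us \cite{PV2,Z} have three ingredients: a solution of $|\nabla\varphi|^2=n$, constructed by Barles \cite{Br} when $n$ is close to a constant; Saito's weighted estimate for $\nabla u-iu\nabla\varphi$ \cite{S}; and the bound for $\nabla_\tau u$ from \cite{PV1}, which then removes $\varphi$. We dispense with the first two. With $D=-i\p_r$, the radial part of the equation is essentially $(D+n^{1/2})(D-n^{1/2})$, and the tangential part is controlled by the bound for $\nabla_\tau u$. The factor $D+n^{1/2}$ can be inverted away from the negative, that is incoming, frequencies. So it is enough to estimate these.

That outgoing solutions gain decay at incoming frequencies is a classical principle, going back to Mourre \cite{Mo}. Functions of the radial momentum are used to this end for $N$-body operators in \cite{I,GIS,AIIS}, and Hassell, Melrose and Vasy \cite{HMV} develop a microlocal theory for smooth potentials of order zero. Proposition \ref{P2} below is an estimate of this kind, and the idea of proving it by a positive commutator comes from those works. It is short here because, after multiplication by $r^2$, the angular Laplacian drops out and the computation is one-dimensional. The multiplier in Proposition \ref{P1} is of Morawetz type and is essentially that of \cite{PV1}. No result of the papers just mentioned is used below.

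Theorem \ref{T1} is proved in section 2. Section 3 contains the a priori bound and the estimate of the incoming waves, from which Theorem \ref{T2} follows in section 4. Three standard identities are derived in the Appendix.

\section{Proof of Theorem \ref{T1}}

We begin with some notation that serves for both theorems. For a solution $u$ of \eqref{H} put
\[
e=|u|^2+|\nabla u|^2,\qquad S=\int|f|\,e^{1/2},\qquad
K^2=\sup_{R\ge1}\frac1R\int_{B_R}e+\int_{r\ge1}\frac{|\nabla_\tau u|^2}{r}.
\]
Summation over dyadic annuli gives
\begin{equation}\label{dy}
\int(1+r/L)^{-s}\,e\le C_s\,L\,K^2\qquad(s>1,\ L\ge1).
\end{equation}
If $u\in H^2$ and $n\le A$ on its support, then \eqref{I1}, and \eqref{I2} with $\psi=1$, give
\begin{equation}\label{abs}
\e\int|u|^2\le S,\qquad\text{and}\qquad \e\int e\le(A+2)S\quad\text{if }\e\le1 .
\end{equation}
Finally, fix a smooth $\theta$ with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$, and let $\theta_L=\theta(r/L)$, $L\ge1$. Then $\theta_Lu$ solves \eqref{H} with a source $f_L$ which vanishes for $r\le L$ and satisfies
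\begin{equation}\label{cut}
f_L=\theta_Lf-2\nabla\theta_L\cdot\nabla u-u\Delta\theta_L,\qquad
|f_L|\le C|f|+CL^{-1}e^{1/2}\,\mathbf 1_{L\le r\le2L}.
\end{equation}

We turn to the theorem, whose right-hand side we may assume finite. Take $L=R/2$. For $r\ge L$ we have $n_0/2\le n\le C$, and this region is covered by the annuli $C(j)$, $j>J$. Hence $\theta_Lu\in H^2$, and by \eqref{cut} and Cauchy--Schwarz on each annulus, the quantity $S+K^2$ of $\theta_Lu$ is bounded by the right-hand side of \eqref{conc}. If $\e\ge1$, the first inequality in \eqref{abs} ends the proof. So we let $\e\le1$, we rename $\theta_Lu$ and $f_L$ as $u$ and $f$, and we show that
\begin{equation}\label{goal}
I:=\int g^2\,\frac{e}{r}\le C(S+K^2),\qquad g:=|\nabla_\omega n_\infty| .
\end{equation}

Let $\Omega$ run over the rotation fields $x_j\p_l-x_l\p_j$, $j<l$. They are antisymmetric, they commute with $\Delta$, and $\sum|\Omega u|^2=r^2|\nabla_\tau u|^2$. With $P=\Delta+n_\infty$ the equation reads $Pu=-F$, where $|F|\le|f|+\e|u|+C|u|/r$. Applying $\Omega$ we find
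\[
(\Omega n_\infty)\,u=-\Omega F-P\,\Omega u .
\]
Multiply by $\phi\bar u$, where $\phi=(\Omega n_\infty)/r$, and move $\Omega$ and $P$ to the other factor. Since $P(\phi\bar u)=-\phi\bar F+2\nabla\phi\cdot\nabla\bar u+\bar u\Delta\phi$, we get
\begin{equation}\label{rot}
\int(\Omega n_\infty)^2\,\frac{|u|^2}{r}
=\int\Big[F\bar u\,\Omega\phi+2\phi\Re(\bar F\,\Omega u)-\Omega u\,\big(2\nabla\phi\cdot\nabla\bar u+\bar u\Delta\phi\big)\Big].
\end{equation}
(The computation is valid for test functions, and \eqref{rot} extends to $H^2$ by density.) As $\phi$ is homogeneous of degree $-1$,
\[
|\phi|=r|\p_r\phi|\le g/r,\qquad |\nabla_\tau\phi|\le C/r^2,\qquad|\Delta\phi|\le C/r^3 .
\]
We sum \eqref{rot} over $\Omega$ and use $|\Omega u|\le r|\nabla_\tau u|$, then \eqref{dy} and \eqref{abs}:
\begin{align*}
\int g^2\,\frac{|u|^2}{r}
&\le C\int\Big[(|f|+\e|u|)\,e^{1/2}+\frac e{r^2}+\frac{|\nabla_\tau u|^2}{r}+\frac{g\,e^{1/2}|\nabla_\tau u|}{r}\Big]\\
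&\le C\big(S+K^2+KI^{1/2}\big).
\end{align*}
On the other hand, \eqref{I2} with $\psi=g^2/r$ gives
\[
\int g^2\,\frac{|\nabla u|^2}{r}\le C\int g^2\,\frac{|u|^2}{r}+C(S+K^2).
\]
Thus $I\le C(S+K^2+KI^{1/2})$. Since $I$ is finite, \eqref{goal} follows.\qed

\noindent{\bf Remark.} In section 2 of \cite{PV2} there is a variant in which $n-n_\infty=O(r^{-\delta})$ and $r\nabla_\tau n\cdot\nabla_\omega n_\infty\ge cg^2-Cr^{-\delta}$ for large $r$, with $c,\delta>0$. The same proof covers it. Take $P=\Delta+n$ and $F=f+i\e u$, and keep $\phi$. The left-hand sides of \eqref{rot} then add up to $\int\nabla_\tau n\cdot\nabla_\omega n_\infty\,|u|^2\ge c\int g^2|u|^2/r-CK^2$.

\section{The a priori bound and the incoming waves}

From now on \eqref{A1} and \eqref{A2} are in force, and constants depend only on $d$, $a$, $A$. Note that \eqref{A1} implies $r\p_rn\ge-n/2$. Since $E$ increases with $a$, we may suppose that
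\[
a=1+3\alpha,\qquad 0<\alpha\le1/3 .
\]

\subsection{The two estimates}

\begin{prop}\label{P1}
If $u\in H^2(\R^d)$ solves \eqref{H} with $0\le\e\le1$, then $K^2\le CS$. Consequently
\begin{equation}\label{apr}
K^2+\e\int e\le CE .
\end{equation}
\end{prop}

The second estimate concerns solutions such that
\begin{equation}\label{ext}
0<\e\le1,\qquad u=0\ \text{ for } r\le L,\qquad r^mu\in H^2(\R^d)\ \text{ for all } m .
\end{equation}
A function of $(r,\omega)$ which vanishes for $r\le L$ is extended by zero to all $r\in\R$. We denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the product and the norm of $L^2(\R\times S^{d-1},dr\,d\omega)$, and we set $\|y\|_s=\|r^sy\|$. The operator $\sigma(D)$ is the Fourier multiplier in $r$ with symbol $\sigma(\xi)$.

Let $k_1=\frac12A^{-1/2}$ and $k_2=2A^{1/2}$. Fix $\chi\in C_c^\infty(-\infty,0)$ which equals $1$ on $[-k_2,-k_1]$, is nondecreasing to the left of this interval, and is nonincreasing to its right.

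\begin{prop}\label{P2}
Under \eqref{ext}, the function $z=(r/L)^{\alpha/2}r^{(d-2)/2}u$ satisfies $\|\chi(D)z\|^2\le CE$.
\end{prop}

\subsection{Proof of Proposition \ref{P1}}

Let $m_j=2^{-j}\int_{B_{2^j}}e$, and use \eqref{I3} with $R=2^j$, $j\ge1$. Its right-hand side is at most $CS$, by \eqref{abs}. Its first term is at least $m_j/C$, because $n+r\p_rn\ge n/2$ and because Poincar\'e's inequality bounds $\int_{B_1}|u|^2$ by $C\int_{B_2}|\nabla u|^2+C\int_{B_2\setminus B_1}|u|^2$. Cutting the region $r>R$ into annuli we obtain
\[
m_j+\int_{r\ge2^j}\frac{|\nabla_\tau u|^2}{r}\le T_j:=CS+C\sum_{l\ge j}\gamma_l\,m_{l+1},
\qquad \gamma_l=2^{-l}+\sup_{C(l)}(r\p_rn)_- .
\]
By \eqref{A1}, $\sum_{l\ge1}\gamma_l\le1+A$. Now
\[
T_j=T_{j+1}+C\gamma_jm_{j+1}\le(1+C\gamma_j)\,T_{j+1},
\]
and $T_j\to CS$ as $j\to\infty$ because the $m_l$ are bounded. Hence $T_j\le CS\exp(C\sum\gamma_l)$ for all $j\ge1$, which gives $K^2\le CS$. Finally $S\le CE^{1/2}K$ by Cauchy--Schwarz and \eqref{dy}. So $K^2+S\le CE$, and \eqref{apr} follows from \eqref{abs}.\qed

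\subsection{Proof of Proposition \ref{P2}}

The only tool is Taylor's formula. A real function $q(r,\omega)$ is said to have order $m$ if $|\p_r^jq|\le Cr^{m-j}$ for $r\ge L$ and $j\le\ell$, where $\ell$ is the integer in the following lemma.

\begin{lemma}\label{Lc}
Let $\sigma\in C_c^\infty(\R)$ be real, $\ell\in\{0,1,2\}$, and let $q$ have order $m$. If $y$ and $\tilde y$ vanish for $r\le L$ and $s+t=m-\ell$, then, uniformly in $L\ge1$,
\[
\la\sigma(D)(qy),\tilde y\ra=\sum_{j<\ell}(-i)^j\la\sigma^{(j)}(D)y,(\p_r^jq)\,\tilde y\ra+O\big(\|y\|_s\|\tilde y\|_t\big).
\]
\end{lemma}

\noindent{\bf Proof.} The operator $\sigma(D)$ is the convolution with a Schwartz function $\kappa(\tau)$, and $i\sigma'(D)$ is the convolution with $\tau\kappa(\tau)$. In the integral of $\kappa(\tau)\,(qy)(r-\tau)\,\overline{\tilde y(r)}$, expand $q(r-\tau)$ about $r$ up to order $\ell-1$. Only $r,\,r-\tau\ge L$ matter, and any two points of the segment between them have ratio at most $1+|\tau|$. So the remainder is at most $C(1+|\tau|)^N(r-\tau)^sr^t$ for some $N$. Apply Cauchy--Schwarz in $(r,\omega)$ and integrate in $\tau$.\qed

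Write $Q(q,\sigma)=\Re\la\sigma(D)y,qy\ra$. The choices $\ell=2$, $\tilde y=y$ and $\ell=1$, $\tilde y=qy$ give respectively
\begin{align}
\Im\la qy,\sigma(D)y\ra&=-\tfrac12Q(\p_rq,\sigma')+O(\|y\|^2)&&\text{if $q$ has order }2,\label{c1}\\
Q(q^2,\sigma)&=\la\sigma(D)(qy),qy\ra+O(\|y\|_{m-1/2}^2)&&\text{if $q$ has order }m.\label{c2}
\end{align}
The product on the right of \eqref{c2} is nonnegative when $\sigma\ge0$.

\medskip\noindent{\it First step. The identity.} We take $y=r^{-1/2}z$. By \eqref{dy} and \eqref{apr},
\[
\|y\|^2\le\int r^{\alpha-2}|u|^2dx\le CE,\qquad \e\|y\|_{1/2}^2\le\e\int|u|^2dx\le CE .
\]
Write $r^2\Delta=r^2\p_r^2+(d-1)r\p_r+\Delta_\omega$, and use primes for $\p_r$. Then \eqref{H} becomes
\[
(r^2y)''-(2+\alpha)(ry)'+(\Delta_\omega+c)\,y+(n+i\e)\,r^2y=-G,
\]
where $c$ is a real constant and $G=(r/L)^{\alpha/2}r^{(d+1)/2}f$. Take the product with $\chi(D)y$, and then the imaginary part. The term $(\Delta_\omega+c)y$ disappears, since $\Delta_\omega$ and $\chi(D)$ are symmetric and commute. Let $W=n+\frac12r\p_rn$, so that $(r^2n)'=2rW$. By \eqref{c1},
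\begin{align*}
\Im\la(r^2y)'',\chi(D)y\ra&=-\Im\la r^2y,D^2\chi(D)y\ra=Q(r,2\xi\chi+\xi^2\chi')+O(E),\\
\Im\la(ry)',\chi(D)y\ra&=Q(r,\xi\chi),\\
\Im\la r^2ny,\chi(D)y\ra&=-Q(rW,\chi')+O(E).
\end{align*}
For the source, Lemma \ref{Lc} with $\ell=0$ and $q=1$, together with \eqref{dy} and \eqref{apr}, gives
\begin{align*}
|\la G,\chi(D)y\ra|^2&\le C\|G\|_{\alpha-1/2}^2\,\|y\|_{1/2-\alpha}^2\\
&=CL^{-2\alpha}\int r^a|f|^2dx\int r^{-1-\alpha}|u|^2dx\\
&\le CL^{-2\alpha}\cdot L^{3\alpha}E\cdot L^{-\alpha}E=CE^2 .
\end{align*}
Since $\xi<0$ on the support of $\chi$, we arrive at
\begin{equation}\label{key}
\alpha\,Q(r,|\xi|\chi)+\big[Q(r,\xi^2\chi')-Q(rW,\chi')\big]+\e\,Q(r^2,\chi)=O(E).
\end{equation}

\noindent{\it Second step. The signs.} By \eqref{c2} with $q=r$, the last term on the left is at least $-CE$. To treat the bracket, observe that for $r\ge1$
\[
3k_1^2\le W\le\tfrac38k_2^2,\qquad |\p_rW|\le2A/r .
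\]
Write $\chi'=\sigma_2-\sigma_1$, where $\sigma_1,\sigma_2\in C_c^\infty$ are nonnegative and supported in $[-k_1,0)$ and $(-\infty,-k_2]$ respectively. The bracket equals
\[
Q\big(r(W-k_1^2),\sigma_1\big)+Q\big(r(k_2^2-W),\sigma_2\big)+Q\big(r,\,(k_1^2-\xi^2)\sigma_1+(\xi^2-k_2^2)\sigma_2\big).
\]
In each of these terms the symbol is nonnegative and the coefficient is the square of a function of order $1/2$. By \eqref{c2} they are all at least $-CE$. Therefore \eqref{key} yields $Q(r,|\xi|\chi)\le CE$. By \eqref{c2} with $q=r^{1/2}$, this means $\la|D|\chi(D)z,z\ra\le CE$. As $\chi^2\le C|\xi|\chi$, the proposition is proved.\qed

\section{Proof of Theorem \ref{T2}}

Throughout this section $k=n^{1/2}$.

\medskip\noindent{\it First step. Uniqueness.} Let $u\in H^2_{\rm loc}$ solve $\Delta u+nu=0$, with a finite integral in \eqref{som}. Green's formula gives $\Im\int_{r=R}\bar u\,\p_ru=0$, that is
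\[
\int_{r=R}k|u|^2=-\Im\int_{r=R}\bar u\,(\p_ru-iku).
\]
Hence $\int_{r=R}e\le C\int_{r=R}|\nabla u-iku\,\omega|^2$ for $R\ge1$. It follows that $e/(1+r)$ is integrable, and so $R^{-1}\int_{B_{2R}}e\to0$ as $R\to\infty$. Apply Proposition \ref{P1} to $(1-\theta_R)u$. By \eqref{cut}, its quantity $S$ is at most $CR^{-1}\int_{B_{2R}}e$. Letting $R\to\infty$ we get $u=0$.

\medskip\noindent{\it Second step. Factorization.} Assume \eqref{ext}, and put
\[
v=r^{(d-2)/2}u,\qquad w=(D-k)v .
\]
We claim that
\begin{equation}\label{fac}
\|(D+k)w\|^2\le CE .
\end{equation}
Indeed, by the equation,
\[
(D+k)w=-v''-nv+ik'v=r^{(d-2)/2}\Big[r^{-2}\Delta_\omega u+f+i\e u+O\big(e^{1/2}/r\big)\Big].
\]
The last three terms are handled by \eqref{dy} and \eqref{apr}. For the first one recall that $\Delta_\omega=\sum\Omega^2$. With $U=\Omega u$ we have $|\Omega U|\le r|\nabla U|$, so it is enough to bound $Y^2=\int r^{-3}|\nabla U|^2dx$. The function $U$ solves \eqref{H} with source $\Omega f+(\Omega n)u$, and $|U|\le r|\nabla_\tau u|$. Use \eqref{I2} for $U$ with $\psi=r^{-3}$, moving $\Omega$ from $f$ to $\bar U$. This gives
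\[
Y^2\le C\int\Big[\frac{|\nabla_\tau u|^2}{r}+\frac e{r^2}+\Big(\frac{|f|}{r^2}+\frac{|\nabla_\tau u|}{r^3}\Big)|\nabla U|\Big]dx\le CE+CE^{1/2}Y,
\]
and \eqref{fac} follows.

\medskip\noindent{\it Third step. Inversion of $D+k$.} We still assume \eqref{ext}. Then $v=\mu z$, where $\mu=(r/L)^{-\alpha/2}$, and both $\mu$ and $k\mu$ have order $0$. Lemma \ref{Lc} with $\ell=1$ gives
\[
\la\chi(D)w,w\ra=\la D\chi(D)z,\mu w\ra-\la\chi(D)z,k\mu w\ra+O\big(\|z\|_{-1}\|w\|\big).
\]
By Proposition \ref{P2}, and since $\|z\|_{-1}^2\le\|y\|^2\le CE$, this is at most $CE^{1/2}\|w\|$.

Write $[k_1,k_2]=[k_0-\rho,k_0+\rho]$. For $r\ge1$ we have $|k-k_0|\le\rho-k_1$. For every real $\xi$ we have $\rho^2\le(\xi+k_0)^2+\rho^2\chi(\xi)$. By Plancherel's theorem and \eqref{fac},
\begin{align*}
\rho^2\|w\|^2&\le\|(D+k_0)w\|^2+\rho^2\la\chi(D)w,w\ra\\
&\le\big(CE^{1/2}+(\rho-k_1)\|w\|\big)^2+CE^{1/2}\|w\| .
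\end{align*}
Hence $\|w\|^2\le CE$. Since $r^{(d-2)/2}(\p_ru-iku)=iw-\frac{d-2}{2r}v$, we conclude that
\begin{equation}\label{rad}
\int|\p_ru-iku|^2\,\frac{dx}{r}\le CE .
\end{equation}

\noindent{\it Fourth step. Passage to the limit.} Let $0<\e\le1$, and let $u_\e\in H^2$ solve \eqref{H}. Suppose first that $f\in C_c^\infty$. For small $\eta>0$, conjugation by $\exp(\eta\sqrt{1+r^2})$ is a small perturbation of the isomorphism $\Delta+n+i\e:H^2\to L^2$. Thus $u_\e$ decays exponentially in $H^2$, and $\theta_Lu_\e$ satisfies \eqref{ext}. By \eqref{cut} and \eqref{apr}, the quantity $E$ of its source is at most $CE$. So \eqref{rad} controls the radial part of \eqref{som} on $r\ge2L$. The tangential part and the ball $B_{2L}$ contribute at most $CK^2\le CE$. This proves \eqref{som} for $u_\e$, and by density for every $f$ with $E<\infty$.

By \eqref{apr} and the equation, $u_\e$ is bounded in $H^2_{\rm loc}$. Any weak limit $u$ as $\e\to0^+$ solves the limiting equation, and by lower semicontinuity it satisfies \eqref{som} and $K^2\le CE$. By the first step the whole family converges. Hardy's inequality shows that $e/r$ is integrable near the origin, so $M<\infty$ for every $R_0\ge0$.

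For the last assertion, $|n^{1/2}-n_\infty^{1/2}|^2\le|n-n_\infty|$, and \eqref{dy} gives
\[
\int|n^{1/2}-n_\infty^{1/2}|^2\,\frac{|u|^2}{L+r}\le\frac\Gamma L\int(1+r/L)^{-1-\delta}\,e\le CE .
\]
This completes the proof of Theorem \ref{T2}.\qed

\section{Appendix}

{\bf Three identities.} Let $u\in H^2(\R^d)$ solve \eqref{H}. Multiply the equation by $\bar u$ and take the imaginary part, or by $\psi\bar u$ and take the real part, where $\psi$ is real, and bounded and Lipschitz on the support of $u$. This gives
\begin{gather}
\e\int|u|^2=-\Im\int f\bar u,\label{I1}\\
\int\psi|\nabla u|^2=\int\psi n|u|^2+\Re\int(\psi f-\nabla\psi\cdot\nabla u)\,\bar u .\label{I2}
\end{gather}
Identity \eqref{I2} also holds for $u\in H^1$ and $f\in H^{-1}$.

Now assume \eqref{A2}. Let $h=\min(r/R,1)$, $X=h\,\omega$ and $\psi=(d-1)h/(2r)$. The functions $X$, $nX$ and $\psi$ are Lipschitz, and integration by parts gives
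\begin{multline*}
2\Re\int(\Delta u+nu)\,X\cdot\nabla\bar u\\
=\int\Big[\operatorname{div}X\,(|\nabla u|^2-n|u|^2)-2h'|\p_ru|^2-\frac{2h}r|\nabla_\tau u|^2-h\,\p_rn\,|u|^2\Big].
\end{multline*}
We have $\operatorname{div}X=h'+2\psi$, and the part coming from $2\psi$ is evaluated by \eqref{I2}. The result is
\begin{multline}\label{I3}
\frac1R\int_{B_R}\Big[|\nabla u|^2+(n+r\p_rn)|u|^2\Big]\\
+\int_{r>R}\Big[\frac2r|\nabla_\tau u|^2+\p_rn\,|u|^2-\frac{d-1}{r^2}\Re(\bar u\,\p_ru)\Big]\\
=2\Re\int(f+i\e u)(h\,\p_r\bar u+\psi\bar u).
\end{multline}

\end{document}
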